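\documentclass{amsart}
\usepackage{amssymb,amsmath,enumerate}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\maF}{\mathcal F}
\newcommand{\maH}{\mathcal H}
\newcommand{\maL}{\mathcal L}
\newcommand{\maU}{\mathcal U}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fq}{\mathfrak q}
\newcommand{\bs}{\mathbf s}
\newcommand{\be}{\mathbf e}
\newcommand{\eps}{\varepsilon}
\newcommand{\jess}{j_{\mathrm{ess}}}
\newcommand{\jloc}{j^{\mathrm{loc}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
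\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Fredholm conditions without invariance]{Fredholm conditions on isotypical components: compact Lie groups and non-invariant operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a compact Lie group acting on a closed manifold $M$, and let $P$ be a classical pseudodifferential operator between two $G$-equivariant vector bundles. The operator $P$ is \emph{not} assumed to be invariant. Given arbitrary sets $A$ and $B$ of irreducible representations of $G$, we compress $P$ to an operator from the sum of the isotypical components in $A$ to the sum of those in $B$. We prove that this compression is Fredholm if, and only if, $P$ is ``$(A,B)$-elliptic,'' and we compute its essential lower bound. The condition at a covector $\xi$ involves only the principal symbol along the orbit of $\xi$ under the stabilizer of its moment, and the Fock space of the symplectic slice at $\xi$. When this stabilizer is abelian, the condition is the invertibility of a family of discrete Wiener--Hopf operators. Special cases include the theorem of Baldare, C\^ome, Lesch, and Nistor on one isotypical component of an invariant operator, and the Fredholm criteria for Toeplitz operators on the quarter plane and on the three-sphere. The proof reduces the problem to highest weight vectors and compares these with the ground states of a harmonic oscillator.
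\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

On a closed manifold, the principal symbol decides whether a classical pseudodifferential operator is Fredholm. When a compact group acts, one can ask the same question on a subspace singled out by the symmetry. Baldare, C\^ome, Lesch, and Nistor \cite[Theorem 1.2]{BCLN1} answered it for an invariant operator and one isotypical component $\alpha$ of a finite abelian group: the restriction is Fredholm exactly when the operator is ``$\alpha$-elliptic.'' Their theorem was extended to finite groups in \cite{BCLN2} and to compact Lie groups in \cite{BCN}, where it sharpens the sufficient condition of transversal ellipticity \cite{Atiyah}. See \cite{Baldare} for an approach through a local principle, and \cite{BSS} for a recent application to operators with shifts.

These criteria on isotypical components all use the invariance of the operator. In this paper we obtain \emph{a necessary and sufficient condition for an arbitrary classical operator, compressed between two arbitrary sums of isotypical components of a compact Lie group.} Without invariance, the operator couples different components. If there are infinitely many of them, the problem contains Toeplitz operators on spheres \cite{Coburn} and on the quarter plane \cite{DH, Simonenko}. As the quarter plane shows, the symbol must then be operator valued.

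Several ideas used below have a long history. The moment map was used to locate large isotypical components in \cite{KV, GS1}. For free actions, a calculus with the highest weight as semiclassical parameter is developed in \cite{CL}. Our model space quantizes the Marle--Guillemin--Sternberg normal form \cite{GS2}, and the comparison with an oscillator is in the spirit of the Hermite operators of \cite{BdM, BG}. The averaging over highest weight vectors is the coherent state method, as in \cite{Simon}. The passage to limit operators follows \cite{LS}.

\subsection{The $(A,B)$-principal symbol and $(A,B)$-ellipticity}
Let $G$ be a compact Lie group, not necessarily connected, acting isometrically on a closed Riemannian manifold $M$. Let $E_0, E_1$ be equivariant Hermitian vector bundles. For $A \subset \widehat G$ and a unitary $G$-module $V$, let $V_A$ be the closed sum of the isotypical components $V_\alpha$, $\alpha \in A$, and let $p_A$ be the projection onto $V_A$. For $A, B \subset \widehat G$ and any classical $P \in \psi^m(M; E_0, E_1)$, we study
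\begin{equation*}
 \pi_{A,B}(P) := p_B P \, : \, H^s(M; E_0)_A \to H^{s-m}(M; E_1)_B .
\end{equation*}

Identify $\fg^*$ with $\fg$ by an invariant inner product. The moment map is $\mu(\xi)(X) := -\xi(X_M)$, where $X_M$ is the vector field generated by $X \in \fg$. To a unit covector $\xi \in S^*_xM$ we attach
\begin{equation*}
 \nu := \mu(\xi), \qquad L := G_\nu, \qquad H := G_\xi \subset L .
\end{equation*}
Let $\fn \subset \fg_\CC$ be the sum of the eigenspaces of $-i \ad \nu$ with positive eigenvalue. It is stable under $L$. There is a unitary $H$-module $W_\xi$, unique up to isomorphism, such that
\begin{equation}\label{eq.W}
 W_\xi \oplus \bar\fn \oplus (\fl/\fh)_\CC \, \simeq \, T_xM \otimes \CC
\end{equation}
(Lemmas \ref{lem.good} and \ref{lem.Fock}). It is the symplectic slice at $\xi$, with a compatible complex structure. Let $\maF_\xi$ be the Hilbert sum of the spaces $\Sym^d W_\xi$, $d \ge 0$, and put
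\begin{equation*}
 \maH_\xi(E) := \{ w \in L^2(L; E_x \otimes \maF_\xi) \mid w(\ell k) = k^{-1} w(\ell),\ k \in H \} .
\end{equation*}
The group $L$ acts on this space by left translations. The principal symbol along the orbit $L\xi$ acts by multiplication:
\begin{equation*}
 (\bs_\xi w)(\ell) := \big( \ell^{-1} \sigma_m(P)(\ell \xi)\, \ell \otimes 1 \big)\, w(\ell) .
\end{equation*}
For $\alpha \in \widehat G$, the space $\alpha^\fn$ of vectors annihilated by $\fn$ is an $L$-module. Let $A_\nu \subset \widehat L$ be the set of irreducible constituents of the modules $\alpha^\fn$, $\alpha \in A$. If $G$ is connected, $A_\nu$ consists of the representations of $L$ with the same highest weights as those in $A$. Finally, the representations of $L$ that lie near $t\nu$ form the set
\begin{equation*}
 \Omega(t, \eps) := \{ \beta \in \widehat L \mid \| d\beta(X) - i t \nu(X) \| \le \eps t |X| \text{ for all } X \in \fl \} .
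\end{equation*}

\begin{definition}\label{def.elliptic}
The \emph{$(A,B)$-principal symbol} of $P$ at $\xi$ is
\begin{equation*}
 \sigma_m^{A,B}(P)(\xi) := p_{B_\nu} \bs_\xi \, : \, \maH_\xi(E_0)_{A_\nu} \to \maH_\xi(E_1)_{B_\nu} .
\end{equation*}
Its \emph{lower bound in the direction $\nu$} is
\begin{equation*}
 j_\xi(P; A, B) := \lim_{\eps \to 0}\ \inf_{t \ge 1/\eps}\ \inf \big\{ \| p_{B_\nu} \bs_\xi w \| \bigm| w \in \maH_\xi(E_0)_{A_\nu \cap \Omega(t,\eps)},\ \|w\| = 1 \big\} ,
\end{equation*}
with $\inf \emptyset = \infty$. We call $P$ \emph{$(A,B)$-elliptic at $\xi$} if $j_\xi(P; A, B) > 0$ and $j_\xi(P^*; B, A) > 0$. We call it \emph{$(A,B)$-elliptic} if this holds at every $\xi \in S^*M$.
\end{definition}

\subsection{Statement of the main result}
The \emph{essential lower bound} $\jess(T)$ of a Hilbert space operator $T$ is the infimum of $\liminf \|Tu_n\|$ over the sequences of unit vectors that tend weakly to zero. It is positive exactly when $T$ has finite dimensional kernel and closed range. We norm $H^s$ by $\|\Lambda^s u\|_{L^2}$, where $\Lambda := (1 + \nabla^*\nabla)^{1/2}$ for an invariant unitary connection $\nabla$.

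\begin{theorem}\label{thm.main}
Let $G$ be a compact Lie group acting on a closed manifold $M$, let $A, B \subset \widehat G$ be arbitrary subsets, and let $m, s \in \RR$. Let $P \in \psi^m(M; E_0, E_1)$ be a classical operator, not necessarily invariant. Then $\pi_{A,B}(P)$ is Fredholm if, and only if, $P$ is $(A,B)$-elliptic. Moreover,
\begin{equation}\label{eq.main}
 \jess\big(\pi_{A,B}(P)\big) \, = \, \min_{\xi \in S^*M} j_\xi(P; A, B) .
\end{equation}
\end{theorem}

The minimum is attained, so no uniformity in $\xi$ is required, although $L$, $H$, and $W_\xi$ jump as $\xi$ varies. In three situations the condition at $\xi$ becomes an invertibility statement.
\begin{enumerate}[(1)]
\item If $\mu(\xi) = 0$, it is the invertibility of one operator on a homogeneous space. If $A$ and $B$ are finite, this operator is a matrix and the other covectors impose no condition (Corollary \ref{cor.zero}).
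\item If the principal symbol is invariant and $A = B$, it is the invertibility of certain isotypical blocks of $\sigma_m(P)(\xi)$ (Corollary \ref{cor.invariant}). For $A = \{\alpha\}$ this gives back the theorem of \cite{BCLN1}.
\item If $L$ is abelian, it is the invertibility of a family of discrete Wiener--Hopf operators, with no bound assumed on the inverses (Proposition \ref{prop.abelian}). This covers every $\xi$ if $G$ is abelian, and every $\xi$ with regular moment if $G$ is connected.
\end{enumerate}
In the remaining cases the criterion is still exact, but we leave it as a lower bound and do not reduce it to limit operators.

\subsection{Contents of the paper}
Section \ref{sec.prelim} collects facts on representations, group actions, and the semiclassical calculus. In Section \ref{sec.singular} we show that the essential lower bound is attained on highest weight vectors concentrating on a single orbit $L\xi$. In Section \ref{sec.symbol} we identify such vectors, asymptotically, with vectors of $\maH_\xi(E)$. Section \ref{sec.appl} contains the proof of Theorem \ref{thm.main}, the three special cases, and examples.

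\section{Preliminaries}\label{sec.prelim}

\subsection{Group representations}
Fix $\nu \in \fg^*$ and define $L$, $\fn$, $A_\nu$, and $\Omega(t,\eps)$ as above. Let $\fq := \fl^\perp \subset \fg$, so that $\fq_\CC = \fn \oplus \bar\fn$. We write $G^0$ for the identity component of $G$.

Choose a maximal torus of $L^0$ and positive roots of $\fg$ for which $\nu$ is dominant, and let $\varrho$ be half their sum. A vector of weight $\lambda$ satisfies $Xv = i\lambda(X)v$. The unit root vectors $Z_a$ with $\langle a, \nu \rangle > 0$ form a basis of $\fn$. We write $\Delta(\fn)$ for the set of these roots. Note that
\begin{equation}\label{eq.positive}
 -i \nu([Z, \bar Z]) > 0 \quad \text{for } 0 \neq Z \in \fn .
\end{equation}

A representation $\beta$ lies in $\Omega(t,\eps)$ exactly when all its weights are within $\eps t$ of $t\nu$. If $V_\lambda$ is the irreducible $G^0$-module of highest weight $\lambda$, then $V_\lambda^\fn$ is the irreducible $\fl$-module of highest weight $\lambda$, and its weights are within $|\lambda - t\nu|$ of $t\nu$.

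The \emph{$L$-spectrum} of a vector $v$ is $\{\beta \in \widehat L \mid p_\beta v \neq 0\}$. In a unitary $G$-module, $\Pi$ denotes the orthogonal projection onto the vectors annihilated by $\fn$. It commutes with $L$ and with every $p_A$.

\begin{lemma}\label{lem.gap}
There are $\eps_0, c > 0$, depending only on $\nu$, with the following property. Let $t > 0$, and let $v$ be a vector of a unitary $G$-module with $L$-spectrum in $\Omega(t, \eps_0)$. Then
\begin{enumerate}[(i)]
\item $\sum_{a \in \Delta(\fn)} \|Z_a v\|^2 \ge c\, t\, \|v - \Pi v\|^2$;
\item if $v = \Pi v$, then $p_A v = p_{A_\nu} v$ for every $A \subset \widehat G$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $\eps_0$ so that $\eps_0 |a| \le \langle a, \nu\rangle/2$ for $a \in \Delta(\fn)$, and so that distinct $G^0$-orbits in $G\nu$ are more than $2\eps_0$ apart.

(i) The operator $\sum_{\Delta(\fn)} Z_a^* Z_a$ commutes with $\fl$. Let $u \in V_{\lambda'}$ be an $\fl$-highest weight vector whose weight $\lambda$ is within $\eps_0 t$ of $t\nu$. By the formula for the Casimir element, the operator acts on $u$ by the scalar
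\begin{equation*}
 \tfrac12 \big( |\lambda' + \varrho|^2 - |\lambda + \varrho|^2 \big) \, \ge \, \langle \lambda' - \lambda, \lambda + \varrho \rangle .
\end{equation*}
The difference $\lambda' - \lambda$ is a sum of positive roots, and each of them pairs positively with $\lambda + \varrho$. If one of them is in $\Delta(\fn)$, the scalar is at least $ct$. Otherwise $\langle \lambda, \nu \rangle = \langle \lambda', \nu\rangle$ is maximal among the weights of $V_{\lambda'}$, so $\fn u = 0$.

(ii) It suffices to show that $\beta \in \Omega(t,\eps_0)$ occurs in $\alpha^\fn$ for at most one $\alpha \in \widehat G$. Let $0 \ne b \in \beta \subset \alpha^\fn$. We check that the matrix coefficient $\langle gb, b\rangle$ is determined by $\beta$ and $b$.

Let $\alpha_0$ be the $G^0$-module generated by $\beta$. Its highest weights are within $\eps_0 t$ of $t\nu$, and those of $g\alpha_0$ are within $\eps_0 t$ of $t G^0 g \nu$. Hence $\langle gb, b \rangle = 0$ for $g \notin G^0L$. For $\ell \in L$, the function $g_0 \mapsto \langle g_0 \ell b, b\rangle$ is analytic on $G^0$. Its derivatives at $1$ are determined by $\beta$, because $U(\fg) = U(\fl) + \bar\fn U(\fg) + U(\fg)\fn$. Two irreducible representations with a common nonzero matrix coefficient are equivalent.
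\end{proof}

\begin{lemma}\label{lem.degree}
Let $W$ be a finite dimensional module over a compact Lie group $H$. There is $C > 0$ such that every irreducible constituent $\tau$ of $\Sym W$ occurs in some $\Sym^d W$ with $d \le C(1 + \|d\tau\|)$.
\end{lemma}

\begin{proof}
The dominant weights of $H^0$ are the lattice points of a rational cone. Subdividing it into simplicial cones gives a finite set of dominant weights such that each dominant $\lambda$ is a sum of at most $C|\lambda|$ of them. Let $Y$ be an $H$-module containing highest weight vectors of all weights in this finite set, and let $F := \CC[H/H^0]$. By taking products of highest weight vectors and inducing from $H^0$, we find $\tau^* \subset F \otimes \Sym^k Y$ for some $k \le C\|d\tau\|$.

By Hilbert's finiteness theorem, $\mathcal N := (F \otimes \Sym Y \otimes \Sym W)^H$ is a finitely generated module over the finitely generated algebra $(\Sym Y \otimes \Sym W)^H$. Choose bihomogeneous generators of both, and let $D$ bound their degrees in $W$. A monomial in the generators of bidegree $(k,d)$, with $d > D(1+k)$, has a factor of positive degree in $(\Sym W)^H$. Multiplication by $(\Sym W)^H$ preserves the isotypical components of $\Sym W$. If $\tau \subset \Sym^d W$, then the part of $\mathcal N$ of bidegree $(k,d)$ that comes from the $\tau$-component of $\Sym W$ is nonzero. Hence, if $d > D(1+k)$, then $\tau$ also occurs in a lower degree.
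\end{proof}

\subsection{Lie group actions on manifolds}
Call $\xi \in S_x^*M$ \emph{good} if $L_x = H$. Let $r \mapsto \xi_r \in S^*_{x_r}M$ be the trajectory of $\xi$ under the geodesic flow.

\begin{lemma}\label{lem.good}
The covectors $\xi_r$ have the same $\nu$, $L$, and $H$ as $\xi$, and parallel transport identifies the $H$-modules $T_xM$ and $E_x$ with $T_{x_r}M$ and $E_{x_r}$. For small $r > 0$, the covector $\xi_r$ is good.
\end{lemma}

\begin{proof}
The geodesic flow and parallel transport are equivariant, and the flow preserves $\mu$. This gives the first sentence and the inclusion $H \subset L_{x_r}$.

Let $N'$ be the normal space to $Lx$ at $x$. In the tube $L \times_{L_x} N'$, write $x_r = [\ell(r), y(r)]$ with $\ell(0) = 1$ and $y(0) = 0$. Then $y(r)/r$ tends to the normal component $\xi'$ of $\xi$. By the slice theorem, for small $r > 0$ the group $L_{x_r}$ is conjugate to a subgroup of $(L_x)_{\xi'}$. The tangential component of $\xi$ is determined by $\nu|_\fl$, so it is fixed by $L_x$. Hence $(L_x)_{\xi'} = H$. A compact Lie group that contains $H$ and is conjugate to a subgroup of $H$ equals $H$.
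\end{proof}

\subsection{Pseudodifferential operators}
We use the standard semiclassical calculus \cite{Zworski}, \cite[Appendix E]{DZ}, with parameter $h \to 0$ and symbols in $\mathcal C_c^\infty(T^*M; \End(E))$. The remainders $O(h)$ below are in the $L^2$ operator norm.
\begin{enumerate}[(S1)]
\item We have $\Op(a)\Op(b) = \Op(ab) + O(h)$ and $\limsup \|\Op(a)\| \le \sup \|a\|$. If $a$ is scalar, then $h^{-1}[\Op(a), \Op(b)]$ is again in the calculus. If $b$ is also scalar, its principal symbol is $-i\{a,b\}$. In the product and commutator rules, one factor may be a semiclassical differential operator.
\item If $P \in \psi^0(M;E)$ and $a$ is supported off the zero section, then $P \Op(a) = \Op(\sigma_0(P) a) + O(h)$, and likewise in the other order.
\item (Egorov.) Let $Q_r$ be a smooth family of self-adjoint operators in the calculus with real scalar principal symbols $q_r$, and let $\kappa_r$ be their Hamiltonian flow. If $ih\,\partial_r U_r = Q_r U_r$ and $U_0 = 1$, then $U_r^* \Op(a) U_r = \Op(a \circ \kappa_r) + O(h)$ for scalar $a$. Off the zero section, the same holds for $U_r = e^{-ir\Lambda}$ and the geodesic flow.
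\item A sequence of unit vectors has a subsequence along which $\langle \Op(a) u_n, u_n \rangle \to \int a\, d\omega$ for all scalar $a$, where $\omega$ is a positive measure. If $Du_n \to 0$ for a semiclassical differential operator $D$ with scalar symbol, then this symbol vanishes on the support of $\omega$.
\end{enumerate}
If a symbol is invariant under a closed subgroup of $G$, we average its quantization over that subgroup. For $X \in \fg_\CC$, acting on sections, put
\begin{equation*}
 D_1(X) := -ihX .
\end{equation*}
This operator has scalar principal symbol $\mu_X := \mu(\cdot)(X)$. Moreover $D_1(X)^* = D_1(\bar X)$ and $\{\mu_X, \mu_{X'}\} = \mu_{[X,X']}$.

Sequences $u_n$ will always come with numbers $t_n \to \infty$, and then $h = 1/t_n$. A bounded sequence \emph{concentrates on} $L\xi$ if $u_n - \Op(\chi)u_n \to 0$ for every scalar $\chi \in \mathcal C_c^\infty(T^*M)$ equal to $1$ near $L\xi$. In that case $u_n \to 0$ weakly, and $\Op(a)u_n \to 0$ whenever $a$ vanishes on $L\xi$.

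Call $P \in \psi^0(M;E)$ \emph{$G$-finite} if its conjugates $P_g := g^{-1}Pg$ span a finite dimensional space. Since $g \mapsto P_g$ is norm continuous, the Peter--Weyl theorem shows that such operators are norm dense in $\psi^0(M;E)$. A $G$-finite operator changes weights, and highest weights, by bounded amounts.

\begin{lemma}\label{lem.almost}
Let $P$ be $G$-finite. There is $C$ such that, if $t \ge C$ and $v = \Pi v$ has $L$-spectrum in $\Omega(t, \eps_0/2)$, then $\|(1 - \Pi) P_g v\| \le C t^{-1/2}\|v\|$ for all $g \in G$.
\end{lemma}

\begin{proof}
The $L$-spectrum of $P_g v$ lies in $\Omega(t,\eps_0)$, and $Z_a P_g v = [Z_a, P_g]v$ has norm at most $C\|v\|$. Apply Lemma \ref{lem.gap}(i).
\end{proof}

\subsection{Reduction to order-zero operators}\label{ssec.zero}
The powers of $\Lambda$ are invariant classical operators with principal symbol $1$ on $S^*M$ \cite{Seeley}. Replacing $P$ by $\Lambda^{s-m} P \Lambda^{-s}$, we assume from now on that $m = s = 0$. We regard $P$ as an operator on $E := E_0 \oplus E_1$, and we quantize scalar symbols diagonally with respect to this sum. We abbreviate $T := \pi_{A,B}(P)$ and $j_\xi := j_\xi(P;A,B)$.

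\section{The structure of singular sequences}\label{sec.singular}

\subsection{Localization in a joint spectrum}
Let $\mathbf x = (x_1, \ldots, x_k)$ be commuting self-adjoint operators, given on each of two Hilbert spaces. An operator between these spaces has \emph{propagation at most $b$} if it maps the spectral subspace of any set into that of its $b$-neighborhood. The next lemma is standard in the theory of limit operators; compare \cite{LS}.

\begin{lemma}\label{lem.box}
Let $S$ be a norm limit of bounded operators of finite propagation, and let $\delta > 0$. There is $R$ such that, for every unit vector $u$, some cube $\mathcal Q$ of diameter at most $R$ satisfies
\begin{equation*}
 u' := 1_{\mathcal Q}(\mathbf x) u \neq 0 \quad \text{and} \quad \|Su'\| \le (\|Su\| + \delta)\|u'\| .
\end{equation*}
\end{lemma}

\begin{proof}
We may assume that $S$ has propagation less than $b$. Tile $\RR^k$ by cubes of side $R'$. By averaging over translates of the tiling, we can arrange that the part of $u$ within distance $b$ of the faces has squared norm at most $2kb/R'$. For large $R'$, removing this part increases $\|Su\|/\|u\|$ by at most $\delta$. What remains is an orthogonal sum of pieces $1_{\mathcal Q}(\mathbf x)u$, one in each tile, whose images under $S$ are also orthogonal. One of the pieces has a ratio no larger than that of the sum.
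\end{proof}

\subsection{Adapted sequences}

\begin{definition}
A sequence of unit vectors $v_n \in L^2(M;E_0)_A$ is \emph{adapted to $\xi \in S^*M$} if $\Pi v_n = v_n$, the $L$-spectrum of $v_n$ lies in $\Omega(t_n, \eps_n)$ with $\eps_n \to 0$, and $v_n$ concentrates on $L\xi$. We let $\jloc_\xi$ be the infimum of $\liminf \|Tv_n\|$ over all sequences adapted to $\xi$.
\end{definition}

\begin{proposition}\label{prop.localization}
We have $\jess(T) = \min_{\xi \in S^*M} \jloc_\xi$.
\end{proposition}

\begin{proof}
Adapted sequences tend weakly to zero, so $j := \jess(T) \le \jloc_\xi$ for all $\xi$. Assume $j < \infty$. By a diagonal argument, there is a weakly null sequence of unit vectors along which $\|Tu\| \to j$. We modify it in three steps, passing to subsequences freely.

\emph{Step 1: frequency and highest weight.} Fix a maximal torus of $G^0$ and positive roots. Let $\boldsymbol\lambda$ be the tuple of operators that acts on each $G^0$-isotypical component by its highest weight. The operators $\mathbf x := (\Lambda, \boldsymbol\lambda)$ commute with each other and with $p_A$ and $p_B$.

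A $G$-finite operator $P'$ has finite propagation for $\boldsymbol\lambda$. Since $[\Lambda, P']$ is bounded, $P'$ is a norm limit of operators $\int f(r) e^{ir\Lambda} P' e^{-ir\Lambda} dr$ with $\hat f$ compactly supported. These have finite propagation for $\mathbf x$. Thus Lemma \ref{lem.box} applies to $T$. Let $R_n \ge 1$ correspond to $\delta = 1/n$. Far enough along our sequence, the part of $u$ with $\Lambda \le nR_n$ is negligible. We remove it and apply the lemma.

We obtain unit vectors $u_n \in L^2(M;E_0)_A$ with $\limsup \|Tu_n\|\le j$, whose joint spectrum is within $o(t_n)$ of a point $(t_n, \lambda_n)$, with $t_n \to \infty$. The Casimir operator is at most $C\Lambda^2$, so $|\lambda_n| \le Ct_n$. We may therefore assume that $\lambda_n/t_n$ converges to a dominant $\nu$. Let $L$, $\fn$, and $\Pi$ be attached to this $\nu$.

\emph{Step 2: highest weight vectors.} Let $P'$ be $G$-finite. Let $e_n$ be the spectral projection of $\boldsymbol\lambda$ for a ball of radius $o(t_n)$ around $t_n \nu$. We choose the ball to contain the highest weights that occur in $u_n$, and all those that the operators $P'_g$ can produce from them. By Weyl's dimension formula, uniformly for $\lambda$ in this ball,
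\begin{equation*}
 \frac{\dim V_\lambda}{\dim V_\lambda^\fn} = \prod_{a \in \Delta(\fn)} \frac{\langle \lambda + \varrho, a\rangle}{\langle \varrho, a \rangle} = (1 + o(1))\, c_n , \qquad c_n := \prod_{a \in \Delta(\fn)} \frac{t_n\langle \nu, a\rangle}{\langle \varrho, a \rangle} .
\end{equation*}
Let $\Pi_k$ be the projection onto the vectors annihilated by all products of $k$ elements of $\fn$. Thus $\Pi_1 = \Pi \le \Pi_k$. Applying all products of $k$ root vectors embeds $\Pi_{k+1}V_\lambda/\Pi_k V_\lambda$ into a sum of $(\dim \fn)^k$ copies of $V_\lambda^\fn$. Hence $\dim \Pi_k V_\lambda \le C_k \dim V_\lambda^\fn$. For $u = e_n u$, Schur's lemma now gives
\begin{equation}\label{eq.Schur}
 \begin{gathered}
 c_n \int_{G^0} \|\Pi g^{-1} u\|^2 dg = (1 + o(1))\|u\|^2, \\
 c_n \int_{G^0} \|\Pi_k g^{-1} u\|^2 dg \le 2C_k \|u\|^2 ,
 \end{gathered}
\end{equation}
for large $n$, where $dg$ has total mass one.

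The algebra $\fn$ acts nilpotently on the span of the operators $(P'_g)^*$. Hence there is $k$ such that each $(P'_g)^*$ maps the range of $\Pi$ into that of $\Pi_k$. Equivalently, $\Pi P'_g = \Pi P'_g \Pi_k$. Therefore
\begin{equation*}
 [\Pi, P'_g]\, g^{-1}u_n = e_n \Pi P'_g (1 - \Pi)\, \Pi_k g^{-1} u_n - (1 - \Pi) P'_g \Pi e_n\, \Pi g^{-1} u_n .
\end{equation*}
By Lemma \ref{lem.almost}, applied to $P'$ and to its adjoint, this vector has norm at most $C t_n^{-1/2} \|\Pi_k g^{-1} u_n\|$. Since $\Pi g^{-1} p_B P' u_n = p_B \Pi P'_g g^{-1}u_n$, we deduce from \eqref{eq.Schur} that
\begin{equation*}
 c_n \int_{G^0} \| p_B P'_g \Pi g^{-1} u_n \|^2 dg = \|p_B P' u_n\|^2 + o(1) .
\end{equation*}
Comparing with \eqref{eq.Schur} for $u = u_n$, we find $g_n \in G^0$ such that $u_n' := \Pi g_n^{-1}u_n \ne 0$ and
\begin{equation*}
 \|p_B P'_{g_n} u'_n\| \le (\|p_BP'u_n\| + o(1))\|u_n'\| .
\end{equation*}

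Now let $P' \to P$ in norm. A diagonal argument gives $g_n$ with $\|p_B P_{g_n} u_n'\| \le (j + o(1))\|u_n'\|$. We may assume that $g_n \to g$, so that $P_{g_n} \to P_g$ in norm. Put $v_n := g u_n'/\|u_n'\|$ and replace $\nu$ by $g\nu$. The unit vectors $v_n \in L^2(M;E_0)_A$ are annihilated by $\fn$ and have $L$-spectrum in $\Omega(t_n, o(1))$. They satisfy $(h^2\Lambda^2 - 1)v_n \to 0$, so they tend weakly to zero. Hence $\|Tv_n\| \to j$.

\emph{Step 3: a single orbit.} Let $\omega$ be a semiclassical measure of $v_n$, as in (S4). It is a probability measure on $S^*M$. We have $D_1(Z)v_n = 0$ for $Z \in \fn$ and $(D_1(X) - \nu(X))v_n \to 0$ for $X \in \fl$. Hence $\omega$ is supported in $\mu^{-1}(\nu)$. Choose $\xi$ in its support.

Let $\phi \in \mathcal C_c^\infty(T^*M \smallsetminus 0)$ be $G$-invariant, with $0 \le \phi \le 1/2$ and $\phi(\xi) > 0$. Put $\Phi := \Op(\phi)$ and $\Phi' := 1 + \Op(\sqrt{1 - \phi^2} - 1)$. These operators commute with $G$, they commute with $P$ up to $O(h)$, and $\Phi^*\Phi + \Phi'^*\Phi' = 1 + O(h)$. Therefore
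\begin{equation*}
 \|T\Phi v_n\|^2 + \|T\Phi' v_n\|^2 = j^2\big(\|\Phi v_n\|^2 + \|\Phi' v_n\|^2\big) + o(1) .
\end{equation*}
The definition of $j$ gives $\|T\Phi'v_n\| \ge j\|\Phi' v_n\| - o(1)$. Also $\|\Phi v_n\|^2 \to \int \phi^2 d\omega > 0$. Hence $\|T\Phi v_n\| \le (j + o(1))\|\Phi v_n\|$.

The vectors $\Phi v_n$ still lie in $L^2(M;E_0)_A$, are annihilated by $\fn$, and have $L$-spectrum in $\Omega(t_n,o(1))$. Their measure is supported in $\operatorname{supp}\phi \cap \mu^{-1}(\nu)$. Let the support of $\phi$ shrink to $G\xi$. Since $G\xi \cap \mu^{-1}(\nu) = L\xi$, a last diagonal argument gives a sequence adapted to $\xi$ along which $\|Tv\| \to j$.
\end{proof}

\section{The principal symbol}\label{sec.symbol}

The aim of this section is to prove that $\jloc_\xi = j_\xi$. In the first two subsections, $\xi \in S_x^*M$ is good.

\subsection{The oscillator model}
Let $N \subset T_xM$ be the normal space to $Lx = L/H$. A tube $\maU$ around $Lx$ is identified with a neighborhood of the zero section in $L \times_H N$, and $E|_\maU$ is identified unitarily with the restriction of $L \times_H (N \times E_x)$. After multiplication by the square root of an invariant density, $L^2(\maU; E)$ becomes a subspace of
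\begin{equation*}
 \maL := \{ u \in L^2(L; E_x \otimes L^2(N)) \mid u(\ell k) = k^{-1}u(\ell),\ k \in H \} .
\end{equation*}
Symbols supported over $\maU$ will be quantized with kernels compactly supported in $\maU \times \maU$. Their quantizations act on both $\maL$ and $L^2(M;E)$, and concentration on $L\xi$ makes sense in both spaces.

The operator $\bs := \bs_\xi$ acts on $\maL$ by the same formula as on $\maH_\xi(E)$. Over $\maU$ it is a bundle endomorphism that agrees with $\sigma_0(P)$ on $L\xi$.

Let $\mathfrak m := \fl \cap \fh^\perp$. Near $x$ we use the coordinates $(Y,y) \mapsto [\exp Y, y]$, with $Y \in \mathfrak m$ and $y \in N$, and the dual coordinates $(\eta,\theta)$. Write $\xi = (0,0,\eta_0,\theta_0)$. Since $\nu$ is fixed by $L$ and vanishes on $[\fl,\fl]$, the orbit $L\xi$ is given locally by $y = 0$, $\eta = \eta_0$, $\theta = \theta_0$. For $X \in \fq$, the function $\mu_X$ vanishes on $L\xi$. Hence
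\begin{equation}\label{eq.dmu}
 d\mu_X(\xi) = \varphi_X(dy, d\theta) + b_X(d\eta),
\end{equation}
with linear forms $\varphi_X$ and $b_X$, and with no term in $dY$. The map $X \mapsto \varphi_X$ is $H$-equivariant, and \eqref{eq.dmu} gives $\{\varphi_X, \varphi_{X'}\} = \nu([X,X'])$.

For a linear form $\varphi$ on $N \times N^*$, let $\hat\varphi := \varphi(y, -ih\partial_y - \theta_0)$, acting on $L^2(N)$. For $X \in \fq_\CC$, define an operator on $\maL$ by
\begin{equation*}
 (D_0(X)u)(\ell) := \hat\varphi_{\Ad(\ell^{-1})X}\, u(\ell) .
\end{equation*}
This is a first order semiclassical differential operator with scalar symbol. It satisfies $D_0(X)^* = D_0(\bar X)$ and $\ell D_0(X)\ell^{-1} = D_0(\Ad(\ell)X)$ for $\ell \in L$. Moreover, $[D_0(X), D_0(X')] = -ih\nu([X,X'])$.

\begin{lemma}\label{lem.Fock}
The module $W_\xi$ of \eqref{eq.W} exists. There are $L$-equivariant isometries $\iota = \iota_h : \maH_\xi(E) \to \maL$ such that $\iota$ and $\iota^*$ commute with $\bs$ and the following hold.
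\begin{enumerate}[(i)]
\item The range of $\iota$ is the common kernel of the $D_0(Z)$, $Z \in \fn$, and
\begin{equation*}
 \sum_{a \in \Delta(\fn)} \|D_0(Z_a)u\|^2 \ge c\,h\, \|u - \iota\iota^* u\|^2 .
\end{equation*}
\item Let $w_n$ be a bounded sequence with $L$-spectrum in $\Omega(t_n,o(1))$ and values in $E_x \otimes \Sym^{d_n}W_\xi$, where $d_n = o(t_n)$. Then $\iota w_n$ concentrates on $L\xi$.
\end{enumerate}
\end{lemma}

\begin{proof}
The forms $\varphi_X$, $X \in \fq$, span a symplectic subspace of the linear forms on $N \times N^*$. By \eqref{eq.positive}, $\varphi_\fn$ is a Lagrangian in its complexification on which $-i\{\varphi, \bar\varphi\}$ is positive. Choose an $H$-invariant compatible complex structure on the symplectic complement. It gives an $H$-invariant positive Lagrangian $\mathfrak a'$ there. Put $\mathfrak a := \varphi_\fn \oplus \mathfrak a'$.

A nonzero element of $\bar{\mathfrak a}$ cannot depend on $y$ alone. Taking the coefficient of $\theta$ therefore identifies $\bar{\mathfrak a}$ with $N_\CC$ as an $H$-module. Since $T_xM \simeq N \oplus \fl/\fh$, the module $W_\xi := \overline{\mathfrak a'}$ satisfies \eqref{eq.W}.

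The operators $\hat\varphi$, $\varphi \in \mathfrak a$, are annihilation operators. Their common kernel is spanned by a Gaussian $\exp\big(i(\theta_0(y) + b(y,y))/h\big)$. The quadratic form $b$ is determined by $\mathfrak a$, so the Gaussian is $H$-invariant. Applying the creation operators to it identifies $L^2(N)$, unitarily and $H$-equivariantly, with the Fock space of $\bar{\mathfrak a} \simeq \bar\fn \oplus W_\xi$; see \cite{Folland}. The common kernel of the $\hat\varphi_Z$, $Z \in \fn$, corresponds to $\maF_\xi$. On its orthogonal complement, $\sum \hat\varphi_{Z_a}^*\hat\varphi_{Z_a} \ge ch$. Let $\iota$ be induced by the inclusion $\maF_\xi \subset L^2(N)$. It does not involve the factor $E_x$, so $\iota$ and $\iota^*$ commute with $\bs$. Since $\fn$ is $L$-stable, (i) follows.

For (ii), the operators $y$ and $-ih\partial_y - \theta_0$ are combinations of creation and annihilation operators. Applied to $\iota w_n$, they give vectors of norm $O(\sqrt{h(d_n+1)}) = o(1)$. Also $(D_1(X) - \nu(X))\iota w_n \to 0$ for $X \in \fl$. The symbols of all these operators have $L\xi$ as their common zero set, and they are jointly elliptic at fiber infinity. The elliptic estimate gives the concentration.
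\end{proof}

\subsection{Transport of highest weight vectors}
The systems $D_0(Z)u = 0$ and $D_1(Z)v = 0$, $Z \in \fn$, agree only to first order along $L\xi$. We connect them by an invariant Hamiltonian flow, using Moser's method.

\begin{lemma}\label{lem.transport}
There are $L$-equivariant operators $V : \maL \to L^2(M;E)$ and $V' : L^2(M;E) \to \maL$, depending on $h$ and of norm at most $1 + o(1)$, with the following properties. Let $u_n \in \maL$ and $v_n \in L^2(M;E)$ concentrate on $L\xi$.
\begin{enumerate}[(i)]
\item The sequences $Vu_n$ and $V'v_n$ concentrate on $L\xi$. Moreover $\|Vu_n\| = \|u_n\| + o(1)$ and $\|V'v_n\| = \|v_n\| + o(1)$.
\item $PVu_n = V\bs u_n + o(1)$ and $\bs V'v_n = V'Pv_n + o(1)$.
\item If $D_0(Z)u_n = 0$ for all $Z \in \fn$, then $D_1(Z)Vu_n = o(h^{1/2})$ for all $Z \in \fn$. If $D_1(Z)v_n = 0$ for all $Z \in \fn$, then $D_0(Z)V'v_n = o(h^{1/2})$ for all $Z \in \fn$.
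\end{enumerate}
\end{lemma}

\begin{proof}
Let $(X_k)$ be an orthonormal basis of $\fq$. For $r \in [0,1]$, put $D_r := (1-r)D_0 + rD_1$, and let $z_r^k$ be the principal symbol of $D_r(X_k)$. These symbols vanish on $L\xi$. By \eqref{eq.dmu}, the differential of $\dot z^k := z_1^k - z_0^k$ at $\xi$ involves only $d\eta$, and no $dz_r^k(\xi)$ involves $dY$. By equivariance, we obtain on all of $L\xi$
\begin{equation}\label{eq.brackets}
 \{\dot z^k, z_r^l\} = 0, \qquad C_r^{kl} := \{z_r^k, z_r^l\} = \nu([X_k,X_l]) .
\end{equation}
In particular, the matrix $C_r$ is invertible near $L\xi$. Let $\chi_0$ be an $L$-invariant cutoff supported where this holds for all $r$, and equal to $1$ near $L\xi$. Define
\begin{equation*}
 \gamma_r^k := -\chi_0 \sum_l \dot z^l (C_r^{-1})_{lk}, \qquad q_r := \sum_k \gamma_r^k z_r^k .
\end{equation*}
The function $q_r$ is real and $L$-invariant, and it vanishes to second order on $L\xi$. Its flow $\kappa_r$ therefore fixes $L\xi$ pointwise. Near $L\xi$ we have $\sum_k \gamma_r^k C_r^{kl} = -\dot z^l$, and hence
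\begin{equation*}
 \frac{d}{dr} (z_r^l \circ \kappa_r) = \big(\dot z^l + \{q_r, z_r^l\}\big) \circ \kappa_r = \sum_k \big( \{\gamma_r^k, z_r^l\}\, z_r^k \big) \circ \kappa_r .
\end{equation*}
This is a linear differential equation for $z_r \circ \kappa_r$. By \eqref{eq.brackets}, its coefficients vanish on $L\xi$. Thus, near $L\xi$,
\begin{equation}\label{eq.normalform}
 z_1 \circ \kappa_1 = \mathcal A\, z_0, \qquad \mathcal A \text{ a smooth matrix with } \mathcal A|_{L\xi} = 1 .
\end{equation}

Let $Q_r$ be the average over $L$ of the self-adjoint part of $\sum_k \Op(\gamma_r^k) D_r(X_k)$. Its principal symbol is $q_r$. The propagator $U_r$ of (S3) is unitary and commutes with $L$. Let $0 \le \chi \le 1$ be an $L$-invariant cutoff, equal to $1$ near $L\xi$, with support so small that \eqref{eq.normalform} can be used below. Put
\begin{equation*}
 V := \Op(\chi) U_1, \qquad V' := \Op(\chi) U_1^* .
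\end{equation*}

(i) Since $\kappa_r$ fixes $L\xi$, (S3) shows that $U_r$ and $U_r^*$ preserve concentration. On concentrating sequences, $\Op(\chi)$ acts as $1 + o(1)$.

(ii) The operator $Q_r$ is an average of sums of products of two factors, both with scalar symbols that vanish on $L\xi$. By the Leibniz rule, for every matrix symbol $a$ the principal symbol of $h^{-1}[Q_r, \Op(a)]$ vanishes on $L\xi$. Integrating the derivative of $U_r^*\Op(a)U_r u_n$ in $r$, we get
\begin{equation*}
 \Op(a) U_1 u_n = U_1 \Op(a) u_n + o(1) .
\end{equation*}
Applied to $U_1^*v_n$, this gives the same relation for $U_1^*$ and $v_n$. Take $a = \chi \sigma_0(P)$. On concentrating sequences, both $P$ and $\bs$ act as $\Op(a) + o(1)$, which proves (ii).

(iii) Suppose that $D_0(Z)u_n = 0$ for all $Z \in \fn$. Let $f$ be a compactly supported scalar symbol that vanishes on $L\xi$, and put $u_n' := \Op(f)u_n$. Then $u_n' \to 0$, and $D_0(Z)u_n' = [D_0(Z), \Op(f)]u_n = O(h)$. Since $[D_0(Z), D_0(\bar Z)]\Op(f) = O(h)$, we also have
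\begin{equation*}
 \|D_0(\bar Z)u_n'\|^2 = \|D_0(Z)u_n'\|^2 + \langle [D_0(Z), D_0(\bar Z)]u_n', u_n' \rangle = o(h) .
\end{equation*}
As $\fq_\CC = \fn \oplus \bar\fn$, it follows that
\begin{equation}\label{eq.small}
 \Op(f) D_0(X_k) u_n = D_0(X_k)u_n' + O(h) = o(h^{1/2}) .
\end{equation}
By (S3) and \eqref{eq.normalform}, there are scalar symbols $f_k$ vanishing on $L\xi$ such that
\begin{equation*}
 D_1(Z) V = U_1 \Big( \Op(\chi \circ \kappa_1) D_0(Z) + \sum_k \Op(f_k) D_0(X_k) \Big) + O(h) .
\end{equation*}
Together with \eqref{eq.small}, this proves the first assertion. The second is proved in the same way, exchanging $D_0$ with $D_1$ and using $z_0 \circ \kappa_1^{-1} = (\mathcal A^{-1} \circ \kappa_1^{-1}) z_1$. The bound $[D_1(Z), D_1(\bar Z)]\Op(f) = O(h)$ holds because the commutator equals $-ihD_1([Z,\bar Z])$.
\end{proof}

\subsection{The local lower bound}

\begin{theorem}\label{thm.local}
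For every $\xi \in S^*M$, we have $\jloc_\xi = j_\xi$.
\end{theorem}

\begin{proof}
Whether either quantity is finite does not depend on $P$. When finite, both are Lipschitz functions of $P$ in the operator norm. So we may assume that $P$ is $G$-finite.

We may also assume that $\xi$ is good. Indeed, the unitary $e^{-ir\Lambda}$ commutes with $G$. By (S3), it maps the sequences adapted to $\xi$ onto those adapted to $\xi_r$. It commutes with $P$ up to an error of norm at most $|r|\,\|[\Lambda,P]\|$. Hence $\jloc_{\xi_r} \to \jloc_\xi$ as $r \to 0$. By Lemma \ref{lem.good}, the spaces $\maH_{\xi_r}(E)$ are identified with $\maH_\xi(E)$, and then $\bs_{\xi_r} \to \bs_\xi$ in norm. Hence $j_{\xi_r} \to j_\xi$ as well, and $\xi_r$ is good for small $r > 0$.

\emph{Proof that $j_\xi \le \jloc_\xi$.} Let $v_n$ be adapted to $\xi$, and put $w_n := \iota^* V' v_n$. By equivariance, the $L$-spectrum of $w_n$ lies in $A_\nu \cap \Omega(t_n, \eps_n)$. Lemma \ref{lem.transport}(i),(iii) and Lemma \ref{lem.Fock}(i) give $\|w_n\| \to 1$. By Lemma \ref{lem.transport}(ii) and Lemma \ref{lem.almost},
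\begin{equation*}
 \bs w_n = \iota^* V' \Pi P v_n + o(1) .
\end{equation*}
The $L$-spectrum of $\Pi Pv_n$ lies in $\Omega(t_n, o(1))$. So Lemma \ref{lem.gap}(ii) gives $p_{B_\nu}\Pi Pv_n = p_B \Pi P v_n = \Pi Tv_n$. Therefore
\begin{equation*}
 p_{B_\nu}\bs w_n = \iota^*V'\Pi Tv_n + o(1),
\end{equation*}
and $j_\xi \le \liminf \|Tv_n\|$.

\emph{Proof that $\jloc_\xi \le j_\xi$.} Assume $j_\xi < \infty$. Choose $t_n \to \infty$, $\eps_n \to 0$, and unit vectors $w_n \in \maH_\xi(E_0)$ with $L$-spectrum in $A_\nu \cap \Omega(t_n,\eps_n)$, such that $\limsup \|p_{B_\nu}\bs w_n\| \le j_\xi$.

An orthogonal decomposition of $\maF_\xi$ into irreducible $H$-modules gives a decomposition of $\maH_\xi(E)$ that is preserved by $L$ and by $\bs$. Replacing $w_n$ by a suitable normalized component, we may assume that it takes values in $E_x \otimes \tau_n$ with $\tau_n$ irreducible. By Frobenius reciprocity, $\tau_n \subset \beta \otimes E_x^*$ for some $\beta \in \Omega(t_n,\eps_n)$. Since $\nu|_\fh = 0$, we have $\|d\tau_n\| = o(t_n)$. By Lemma \ref{lem.degree}, we may replace $\tau_n$ by an isomorphic submodule of $\Sym^{d_n}W_\xi$ with $d_n = o(t_n)$.

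Now Lemma \ref{lem.Fock}(ii) applies to $w_n$. It also applies to $\bs w_n$, since $P$ is $G$-finite. For $w = w_n$ and for $w = \bs w_n$, Lemma \ref{lem.gap}(i) and Lemma \ref{lem.transport}(iii) give
\begin{equation*}
 \|(1 - \Pi)V\iota w\|^2 \le C h^{-1} \sum_{a \in \Delta(\fn)} \|D_1(Z_a)V\iota w\|^2 = o(1) .
\end{equation*}
Put $v_n := \Pi V \iota w_n$. Then $\|v_n\| \to 1$, and $v_n$ concentrates on $L\xi$. Lemma \ref{lem.gap}(ii) gives $p_Av_n = v_n$. So $v_n/\|v_n\|$ is adapted to $\xi$. Finally, by Lemma \ref{lem.transport}(ii) and Lemma \ref{lem.gap}(ii),
\begin{equation*}
 Tv_n = p_B \Pi V \iota\, \bs w_n + o(1) = \Pi V \iota\, p_{B_\nu} \bs w_n + o(1) .
\end{equation*}
Hence $\limsup \|Tv_n\| \le j_\xi$.
\end{proof}

\section{Applications and extensions}\label{sec.appl}

\subsection{Fredholm conditions}

\begin{proof}[Proof of Theorem \ref{thm.main}]
By Subsection \ref{ssec.zero}, we may assume $m = s = 0$. Formula \eqref{eq.main} follows from Proposition \ref{prop.localization} and Theorem \ref{thm.local}. The operator $T$ is Fredholm if, and only if, $\jess(T) > 0$ and $\jess(T^*) > 0$. Since $T^* = \pi_{B,A}(P^*)$, it remains to apply \eqref{eq.main} to $P$ and to $P^*$.
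\end{proof}

The proof of Theorem \ref{thm.local} also shows that $j_\xi$ depends only on which irreducible $H$-modules occur in $\maF_\xi$, and not on their multiplicities. We use this below.

\subsection{Transversal covectors and finitely many components}
Let $\mu(\xi) = 0$. Then $L = G$ and $\fn = 0$. The module $W_\xi$ is the complexification of a real $H$-module $N_\xi$, namely the slice at $x_r$ for small $r > 0$. Let $K_\xi \subset H$ be a principal isotropy group for the action of $H$ on $N_\xi$. Write $L^2(G/K_\xi; E)$ for the space of square integrable sections of $G \times_{K_\xi} E_x$.

\begin{corollary}\label{cor.zero}
If $\mu(\xi) = 0$, then $P$ is $(A,B)$-elliptic at $\xi$ if, and only if,
\begin{equation}\label{eq.zero}
 p_B \bs_\xi \, : \, L^2(G/K_\xi; E_0)_A \to L^2(G/K_\xi; E_1)_B
\end{equation}
is invertible. If $A$ and $B$ are finite, these spaces are finite dimensional, and $\pi_{A,B}(P)$ is Fredholm if, and only if, \eqref{eq.zero} is invertible for all $\xi \in S^*M \cap \mu^{-1}(0)$.
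\end{corollary}

\begin{proof}
We have $\maF_\xi \simeq L^2(N_\xi)$, and the principal orbits have full measure in $N_\xi$. So $\maF_\xi$ has the same irreducible constituents as $L^2(H/K_\xi)$. Replacing one by the other turns $\maH_\xi(E)$ into $L^2(G/K_\xi;E)$. For $\nu = 0$, the sets $\Omega(t,\eps)$ exhaust $\widehat G$ as $t \to \infty$. Thus $j_\xi$ is the ordinary lower bound of \eqref{eq.zero}, and the same applies to the adjoint.

If $\nu \neq 0$ and $A$, $B$ are finite, then $A_\nu$ and $B_\nu$ do not meet $\Omega(t,\eps)$ for small $\eps$ and $t \ge 1/\eps$. So there is no condition at $\xi$.
\end{proof}

\subsection{Invariant operators}

\begin{corollary}\label{cor.invariant}
Assume that $\sigma_m(P)$ is $G$-invariant. Then $\pi_{A,A}(P)$ is Fredholm if, and only if, $\sigma_m(P)(\xi) : E_{0x\rho} \to E_{1x\rho}$ is invertible for all $\xi \in S^*M$ and all $\rho \in \widehat G_\xi$ with the following property: for every $\eps > 0$, there are $t \ge 1/\eps$ and $\beta \in A_\nu \cap \Omega(t,\eps)$ with $\Hom_{H}(\beta, \rho \otimes \maF_\xi) \neq 0$.

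For $A = \{\alpha\}$, this property means that $\mu(\xi) = 0$ and $\Hom_{K_\xi}(\alpha,\rho) \ne 0$.
\end{corollary}

\begin{proof}
We have $\maH_\xi(E_i) = \bigoplus_\rho \Hom_H(\rho, E_{ix}) \otimes \operatorname{Ind}_H^L(\rho \otimes \maF_\xi)$, a finite sum. The group $L$ acts on the second factors, and $\bs_\xi$ acts on the first ones by $\sigma_m(P)(\xi)$. Frobenius reciprocity gives the first assertion. The second follows as in Corollary \ref{cor.zero}.
\end{proof}

If $G$ is finite and $M$ is connected, then $\mu = 0$, and $K_\xi$ is the kernel of the action, that is, the minimal isotropy group $\Gamma_0$. For $A = \{\alpha\}$ we recover $\alpha$-ellipticity, and with it \cite[Theorem 1.2]{BCLN1}.

\begin{remark}
For a compact Lie group, we obtain the criterion of \cite{BCN}, provided that the minimal isotropy group at $\xi$ is taken to be $K_\xi$. An arbitrary $G$-conjugate of it inside $G_\xi$ may not be used, as the following example shows.

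Let $D = \{1,a,b,ab\}$ be the diagonal subgroup of $G = SO(3)$. Let $M = G \times_D S^2$, where $a$ acts trivially on $S^2$ and $b$ acts by a reflection. Let $E$ be induced by the character $\rho$ with $\rho(a) = -1$ and $\rho(b) = 1$. There are no nonzero invariant sections, so $P = 0$ is Fredholm on them. Yet, for $\xi$ tangent to the equator, $\rho$ is trivial on $\langle b \rangle \subset G_\xi = D$, which is a $G$-conjugate of $K_\xi = \langle a\rangle$.
\end{remark}

\subsection{The case of abelian stabilizers}
Assume that $L$ is abelian. The Fourier transform identifies $L^2(L;E_x)$ with $\ell^2(\widehat L; E_x)$, the index $\beta$ corresponding to the $\beta$-isotypical component. Multiplication by $\ell^{-1}\sigma_m(P)(\ell\xi)\ell$ becomes a convolution operator $\mathcal C_\xi$.

For $\beta \in A_\nu$, let $\be_0(\beta)$ be the projection of $E_{0x}$ onto the sum of the $E_{0x\rho}$, $\rho \in \widehat H$, for which the character $\beta|_H\,\rho^{-1}$ occurs in $\maF_\xi$. Put $\be_0(\beta) := 0$ for $\beta \notin A_\nu$. Define $\be_1$ in the same way from $B$ and $E_1$. These functions take finitely many values. If we keep one copy of each character in $\maF_\xi$, the $(A,B)$-principal symbol becomes
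\begin{equation*}
 S := \be_1 \mathcal C_\xi : \operatorname{ran} \be_0 \to \operatorname{ran} \be_1 .
\end{equation*}
Suppose that $\beta_n \in \Omega(t_n,\eps_n)$, with $t_n \to \infty$ and $\eps_n \to 0$, and that the limits $\be_i'(\beta) := \lim \be_i(\beta_n\beta)$ exist for all $\beta$. We then call $S' := \be_1'\mathcal C_\xi : \operatorname{ran}\be_0' \to \operatorname{ran}\be_1'$ a \emph{limit operator at $\xi$}.

\begin{proposition}\label{prop.abelian}
If $L$ is abelian, then $P$ is $(A,B)$-elliptic at $\xi$ if, and only if, all limit operators at $\xi$ are invertible.
\end{proposition}

\begin{proof}
The limit operators of $P^*$ are the adjoints of those of $P$. So it suffices to show that $j_\xi > 0$ if, and only if, every $S'$ is bounded below. Translating a finitely supported vector $w \in \operatorname{ran}\be_0'$ by $\beta_n$ shows that $\|S'w\| \ge j_\xi\|w\|$.

For the converse, we adapt the argument of Lindner and Seidel \cite{LS}. Let $j_\xi = 0$. Choose unit vectors $w_n \in \operatorname{ran}\be_0$ supported in $\Omega(t_n,1/n)$, with $t_n \ge n$ and $\|Sw_n\| \le 2^{-n}$. Apply Lemma \ref{lem.box}, with $\mathbf x = -i\,d\beta$, successively for $\delta = 2^{-n}, 2^{-n+1}, \ldots, 2^{-1}$. We get unit vectors $w_{n,n}, \ldots, w_{n,1}$ with decreasing supports. The support of $w_{n,k}$ has diameter at most $R_k$, independently of $n$, and $\|Sw_{n,k}\| \le 2^{1-k}$.

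Choose $\beta_n$ in the support of $w_{n,1}$. For fixed $k$, the translates $w_{n,k}(\beta_n\,\cdot)$ lie in a fixed finite dimensional space. Along a subsequence, they converge for every $k$, and so do the functions $\be_i(\beta_n\,\cdot)$. The resulting limit operator has unit vectors $w'_k$ with $\|S'w'_k\| \le 2^{1-k}$, so it is not bounded below.
\end{proof}

\subsection{Examples}

\begin{example}
Let $G = M$ be the two-dimensional torus, and let $A = B$ be the first quadrant of $\ZZ^2$. Here $H = 1$ and $W_\xi = 0$. If $\nu$ is in the open quadrant, the only limit operator is $\mathcal C_\xi$ itself. If $\nu$ is on one of its two edges, the compressions of $\mathcal C_\xi$ to the corresponding half-planes appear as well. For multiplication operators, this is the criterion of \cite{Simonenko, DH}.
\end{example}

\begin{example}
Let $G = SO(3)$ act on functions on $M = S^2$, and let $A = B$ be a set of degrees of spherical harmonics. Then $H = 1$, $W_\xi = 0$, and $L\xi$ is a closed geodesic. The limit operators are the compressions of the symbol along this geodesic to the Fourier modes in the limits of the sets $A - n$, $n \to \infty$.

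If $A$ is the set of squares, then $\pi_{A,A}(P)$ is Fredholm exactly when the mean of $\sigma_m(P)$ over every oriented closed geodesic is invertible. The same means govern eigenvalue clusters \cite{Weinstein}. If $A$ is a union of intervals whose lengths and gaps tend to infinity, the condition is that both half-line Toeplitz operators be invertible on every closed geodesic.
\end{example}

\begin{example}
Let $G = U(2)$ act on $M = S^3$, with isotropy group $\{\operatorname{diag}(1,z)\}$. Let $E_0 = E_1$ be the line bundle of the character $z^k$, and let $A = B = \{\Sym^n\CC^2 \mid n \ge 0\}$. Only the covectors whose moment is conjugate to a positive multiple of the weight $(1,0)$ can impose a condition. They form one of the two halves of the unit contact line bundle.

At the base point, $L$ is the diagonal torus, $H = \{\operatorname{diag}(1,z)\}$, and $W_\xi$ is the character $z^{-1}$. Hence $\be_0$ vanishes identically if $k < 0$, in agreement with the branching rule, which gives $L^2(M;E_0)_A = 0$. If $k \ge 0$, the condition is that $\sigma_m(P)$ not vanish on these covectors. For $k = 0$, the space $L^2(M)_A$ is the complex conjugate of the Hardy space, and we recover the criterion of \cite{Coburn}.
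\end{example}

\end{document}
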